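\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\BHam}{BHam}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\NFuk}{NFuk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Non-triviality of the global Fukaya category]{Non-triviality of the global Fukaya category: a short proof via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev constructed a homotopy coherent action of $\Ham(M,\omega)$ on the Fukaya category of a closed monotone symplectic manifold, and proved that for $M=S^2$ its classifying map is injective on $\pi_4$. We give a short proof of this theorem, without Hofer geometry, curvature estimates or quantum Maslov classes. The only holomorphic curves that we have to find are the four lunes cut out by two great circles. The other counts either vanish for dimension reasons or are forced by the $A_\infty$ relations, once curves are weighted by the winding numbers of their boundaries.
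\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a closed monotone symplectic manifold, and let $M\hookrightarrow P\to X$ be a \emph{Hamiltonian fibration}, that is a smooth bundle whose transition maps lie in $\Ham(M,\omega)$. In \cite{SavI}, called Part I below, Savelyev assembles the Fukaya categories of the fibers into a categorical fibration
\begin{equation*}
\NFuk(M,\omega)\hookrightarrow \Fuk_\infty(P)\to X_\bullet,
\end{equation*}
the \emph{global Fukaya category} of $P$. Here $\mathrm N$ is the $A_\infty$ nerve and $X_\bullet$ is the smooth singular set of $X$. This fibration is classified by a map $cl_P\colon X\to|\mathbb S|$ to the space of $\infty$-categories. All the maps $cl_P$ are pulled back from a universal one,
\begin{equation*}
cl\colon \BHam(M,\omega)\to(|\mathbb S|,\NFuk(M,\omega)),
\end{equation*}
which gives an action on the Fukaya category of the kind conjectured by Teleman \cite{Teleman}; see also Oh--Tanaka \cite{OhTanaka}. The main theorem of \cite{SavII} says that this action can be non-trivial:

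\begin{theorem}[Savelyev]\label{thm:main}
The homomorphism induced by $cl$,
$$\mathbb Z=\pi_4(\BHam(S^2,\omega))\xrightarrow{k}\pi_4(\mathbb S,\NFuk(S^2,\omega)),$$
is injective.
\end{theorem}

To our knowledge the only existing proof is that of \cite{SavII}, since reorganized into the two papers \cite{SavIIb, SavQM}. It reduces the theorem to the non-vanishing of one product $\mu^4$. Area bounds for taut Hamiltonian structures, gluing and neck stretching identify this product with a quantum Maslov class. That class is then computed by Morse theory for the Hofer length functional, together with a regularity theorem for minimax perturbation data.

Here we avoid all of these steps by pulling a fibration over $S^4$ back to $S^2\times S^2$, where its structure group reduces to $SO(2)$. For suitable perturbation data the relevant product $\mu^4$ is now zero, for dimension reasons. The twisting of the bundle is carried by $\mu^3$ instead, and $\mu^3$ can be solved for from the $A_\infty$ relations. We find that each section of the global Fukaya category determines a degree two cohomology class $c$ with
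\begin{equation*}
c^2=c\,\chi,
\end{equation*}
where $\chi$ is the Euler class of the $SO(2)$-bundle. The theorem follows from this by elementary topology.

\subsection{Relation to earlier work}
We use the construction of Part I, which defines $k$, and standard Floer theory. No result of \cite{SavII, SavIIb, SavQM} is used, but the strategy of obstructing sections of the maximal Kan sub-fibration is taken from \cite{SavII}.

Two other ideas are borrowed. Perturbation data preserving a divisor, combined with positivity of intersections, come from the theory of relative Fukaya categories \cite{SeidelICM, PerutzSheridan}. Recovering products by differentiating with respect to the holonomy of a local system is the mechanism of Cho's divisor equation, and of his computation of Floer cohomology rings as Clifford algebras \cite{ChoProducts}; see also \cite{CHL} for holonomy weighted strips. We apply this mechanism in families. The Euler class that appears is analogous to the logarithmic term of the equivariant disc potential \cite{KLZ, FutakiSanda}.

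\begin{remark}
Our argument gives Theorem \ref{thm:main} and the stronger Theorem \ref{thm:noSection} below. The quantitative applications of \cite{SavII}, to Hofer geometry and to singular connections, are not treated here.
\end{remark}

\section{Outline}\label{sec:outline}
From now on $M=S^2$, and coefficients are rational. The objects of $\Fuk(S^2,\omega)$ are the oriented spin circles Hamiltonian isotopic to the equator. We use two classical facts: Hamiltonian isotopic objects are isomorphic, and $HF(L,L)$ has rank two for each object $L$, with either spin structure \cite{ChoSpin}.

\begin{notation}
Gradings are cohomological and mod $2$, so that units are even. We compose in diagrammatic order, with the signs of \cite{SeidelBook}. Thus the $A_\infty$ relations read
\begin{equation}\label{eq:Ainfty}
\sum_{0\le i<j\le d}(-1)^{|x_1|+\dots+|x_i|-i}\,
\mu\bigl(x_1,\dots,x_i,\mu(x_{i+1},\dots,x_j),x_{j+1},\dots,x_d\bigr)=0.
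\end{equation}
When working in a single $n$-simplex we label its vertices $0,\dots,n$.
\end{notation}

We now recall the construction of Part I.

\subsection{The categories $F(\Sigma)$}
A choice of perturbation data $\mathcal D$ for $P\to X$ assigns a cohomologically unital $A_\infty$ category $F(\Sigma)$ to each non-degenerate smooth simplex $\Sigma\colon\Delta^d\to X$. Its objects are those of the Fukaya categories of the fibers over the vertices, and the category of a face of $\Sigma$ is a full subcategory. We only need the following part of the structure, for mutually isomorphic objects $L_0,\dots,L_d$ with $L_i$ over the vertex $i$.
\begin{itemize}
\item For $i<j$, $\mathcal D$ provides a Hamiltonian connection and fiberwise complex structures over the edge $ij$. The flat sections from $L_i$ to $L_j$ generate $\hom(L_i,L_j)$, and $\mu^1$ counts holomorphic strips.
\item For $d\ge2$, let $\mathcal S_r$, $r\in\mathcal R_d$, be the $(d-2)$-dimensional family of disks with $d+1$ boundary punctures. Then $\mathcal D$ provides maps $u_r\colon\mathcal S_r\to\Delta^d$. They collapse the $i$th boundary arc to the vertex $i$, and project the strip ends onto the edges $01,12,\dots,(d-1)d$ and $0d$.
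\item On $(\Sigma\circ u_r)^*P$, $\mathcal D$ provides fiberwise complex structures and a Hamiltonian connection $\mathcal A_r$, which preserves $L_i$ over the $i$th arc. These agree with the edge data over the ends, and are compatible with gluing. They determine an almost complex structure on the total space, for which flat sections are holomorphic. The product
$$\mu^d\colon\hom(L_0,L_1)\otimes\dots\otimes\hom(L_{d-1},L_d)\to\hom(L_0,L_d)$$
counts rigid pairs $(r,\sigma)$, with $\sigma$ a holomorphic section taking the $i$th arc into $L_i$.
\end{itemize}

\subsection{The fibration and its sections}
The global Fukaya category is the colimit of the $A_\infty$ nerves \cite{Faonte} of the categories $F(\Sigma)$. Let $K(P)\subset\Fuk_\infty(P)$ be the maximal Kan subcomplex. Then $K(P)\to X_\bullet$ is a Kan fibration, as is the case for any categorical fibration over a Kan complex \cite[2.1.3.3, 2.4.2.5, 3.3.1.8]{Lurie}. We pass freely between Kan fibrations and their geometric realizations.

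By Part I, the homotopy class of the classifying map $cl_P$ is independent of $\mathcal D$ and natural under pull-back. So for a smooth map $h\colon X'\to X$, and any perturbation data for $P$ and for $h^*P$, there is a fiber homotopy equivalence
\begin{equation}\label{eq:natural}
K(h^*P)\simeq h^*K(P).
\end{equation}

Let $T$ be a smooth triangulation of $X$ with ordered vertices. Parametrizing its simplices with collars, as in Part I, we regard $T$ as a weakly equivalent simplicial subset of $X_\bullet$. By the definition of the nerve, a section $f$ of $K(P)$ over a subcomplex of $T$ consists of:
\begin{itemize}
\item an object $L_v$ over each vertex $v$;
\item an element $f_{0\dots n}\in\hom(L_0,L_n)$, of parity $n-1$, for each $n$-simplex with $n\geq1$.
\end{itemize}
The elements $f_{01}$ must be isomorphisms in cohomology, and on each simplex
\begin{equation}\label{eq:nerve}
\sum_{0=i_0<\dots<i_s=n}\mu^s\bigl(f_{[i_0,i_1]},\dots,f_{[i_{s-1},i_s]}\bigr)
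=\sum_{0<i<n}(-1)^{i-1}f_{0\dots\widehat{\imath}\dots n},
\end{equation}
where $[i,j]$ is the face with vertices $i,i+1,\dots,j$.

\begin{remark}
Before taking nerves, Part I makes the $F(\Sigma)$ strictly unital, by formal diffeomorphisms compatible with the face inclusions. This does not affect the description above. Indeed, \eqref{eq:nerve} says that $f$ is a non-unital $A_\infty$ functor out of the category with one arrow $i\to j$ for each $i<j$. Formal diffeomorphisms are invertible $A_\infty$ functors, so they carry solutions bijectively to solutions.
\end{remark}

We will prove the following, which is also the main technical result of \cite{SavII}.

\begin{theorem}\label{thm:noSection}
If $S^2\hookrightarrow P\to S^4$ is a non-trivial Hamiltonian fibration, then $K(P)\to S^4_\bullet$ has no section.
\end{theorem}

In Section \ref{sec:data} we deduce both theorems from one lemma, which is proved in the remaining sections.

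\section{Description of the perturbation data}\label{sec:data}
Let $X$ be a closed connected $4$-manifold, with a triangulation $T$ as above. Let $\xi\to X$ be an oriented Euclidean plane bundle, with Euler class $\chi\in H^2(X;\mathbb Q)$. The unit sphere bundle
$$Q=S(\xi\oplus\mathbb R)$$
is a Hamiltonian fibration with structure group $SO(2)$. The north and south poles of the fibers form two sections, whose union we call $D$. The equators form the circle bundle $S(\xi)$.

An object over a vertex $v$ is \textbf{\emph{standard}} if it is the oriented equator $S(\xi_v)$, with either spin structure. A section of $K(Q)$ is standard if all its objects are.

\begin{definition}\label{def:polar}
Perturbation data for $Q$ are \textbf{\emph{polar}} if the following hold for standard objects over the simplices of $T$.
\begin{enumerate}
\item Over each edge, in some $SO(2)$-trivialization, parallel transport is a Hamiltonian isotopy of $S^2$ that fixes the poles, and near the equator is rotation through a small angle about a fixed horizontal axis. The fiberwise complex structure is the parallel transport of the standard one.
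\item The connections $\mathcal A_r$ preserve (the pull-back of) $D$.
\end{enumerate}
\end{definition}

We construct polar data in Section \ref{sec:construction}; suppose for now that they are given. Over each edge there are then exactly two flat sections joining the equators, namely the constant sections at the two ends of the axis. One is even, and we call it $\bar e$. The other is odd, and we call it $\bar p$.

\begin{lemma}\label{lemma:standard}
Every section of $K(Q)$ over $T$ is homotopic to a standard one, relative to any subcomplex over which it is already standard. For a standard section $f$ and an edge $ij$, the differential $\mu^1$ vanishes on $\hom(L_i,L_j)$, and $f_{ij}$ is a non-zero multiple of $\bar e$.
\end{lemma}
\begin{proof}
Every object is Hamiltonian isotopic, hence isomorphic, to a standard one. The first claim then follows from the homotopy lifting property. Since $f_{ij}$ is an isomorphism, the cohomology of $\hom(L_i,L_j)$ is isomorphic to $HF(L_i,L_i)$, which has rank two. So $\mu^1=0$, and the even element $f_{ij}$ is non-zero.
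\end{proof}

\subsection{The main lemma and its consequences}

\begin{lemma}\label{lemma:main}
Polar data exist. For such data, one can attach to each standard section $f$ over $T$ and each edge $ij$ a non-zero odd element $q_{ij}\in\hom(L_i,L_j)$, depending only on the restriction of $f$ to that edge, with the following property. The $2$-cochain $c$ on $T$ defined by
$$f_{ijk}=c_{ijk}\,q_{ik}$$
is a cocycle, and $[c]^2=[c]\,\chi$ in $H^4(X;\mathbb Q)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:noSection}]
Fix a closed disk $B\subset S^2$ and a point $y_0\in S^2 - B$, and set
$$X=S^2\times S^2,\qquad Y=S^2\times\{y_0\}.$$
Choose $T$ so that $Y$ is a subcomplex. Let $h\colon X\to S^4$ be a smooth map of degree two that sends the complement of $B\times B$ to a point $x_0$.

We first reduce the structure group of $h^*P$. Since $\Ham(S^2,\omega)\simeq SO(3)$ by Smale's theorem \cite{Smale}, we have $P\cong\mathbb P(V)$ for an $SU(2)$-bundle $V$ with second Chern number $n\ne0$. Let $\eta_1,\eta_2$ be the standard generators of $H^2(X;\mathbb Z)$, and let $N$ be the line bundle with $c_1(N)=\eta_1-n\eta_2$. Then
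$$c_2(N\oplus N^{-1})=2n\,\eta_1\eta_2=c_2(h^*V).$$
Over a $4$-complex, $SU(2)$-bundles are classified by $c_2$. Hence $h^*P\cong\mathbb P(N\oplus N^{-1})$. This is the bundle $Q$ for $\xi=N^{\otimes2}$, and
\begin{equation}\label{eq:chi}
\chi^2=-8n\,\eta_1\eta_2\ne0.
\end{equation}

Suppose that $K(P)$ has a section $s$, and let $E$ be the component of $K(P)$ containing it. The fiber $E_{x_0}$ is connected, as $S^4$ is simply connected. We claim that every section of $h^*E$ over $Y$ extends over $X$. Such a section is a map $\phi\colon S^2\to E_{x_0}$. Whether it extends depends only on its homotopy class, so we may assume that $\phi(B)=\{s(x_0)\}$. An extension is then
$$(x,y)\mapsto\begin{cases}s(h(x,y)),&x\in B,\\ \phi(x),&x\notin B.\end{cases}$$
Now define $K(Q)$ using polar data. By \eqref{eq:natural}, it has a component $E'$ that admits a section, and such that every section of $E'$ over $Y$ extends over $T$.

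Take a standard section $f$ of $E'$ and restrict it to $Y$. Since $Y$ is two-dimensional and $\mu^1=0$, the equations \eqref{eq:nerve} over $Y$ put no constraint on the elements $f_{ijk}$. So by changing $f$ on one triangle we obtain a standard section of $E'$ over $Y$ with
$$\langle 2c,[Y]\rangle=\langle\chi,[Y]\rangle .$$
Extend it over $T$, and make the extension standard without changing it over $Y$, using Lemma \ref{lemma:standard}. For this extension consider the class $\rho=2[c]-\chi$. It vanishes on $Y$, so it is a multiple of $\eta_2$, and $\rho^2=0$. But Lemma \ref{lemma:main} gives $\rho^2=\chi^2$, which contradicts \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An element of the kernel of $k$ classifies a Hamiltonian fibration $P\to S^4$ with $cl_P$ null-homotopic. Then $K(P)$ is fiber homotopy trivial, and so has a section. By Theorem \ref{thm:noSection}, $P$ is trivial.
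\end{proof}

\section{Towards the proof of Lemma \ref{lemma:main}}
Consider standard objects over a $d$-simplex of $T$, with connections as in Definition \ref{def:polar}. We lift the parities of the generators to integers by setting $\deg\bar e=0$ and $\deg\bar p=1$.

\begin{lemma}\label{lemma:dimension}
Let $\sigma$ be a holomorphic section with inputs $x_1,\dots,x_d$ and output $x_0$. Then $\sigma$ meets $D$ in finitely many points, each with positive multiplicity. The expected dimension at $\sigma$ of the moduli space defining $\mu^d$ is
\begin{equation}\label{eq:dimension}
\deg x_0-\sum_{i=1}^d\deg x_i+(d-2)+2\,\sigma\cdot D.
\end{equation}
\end{lemma}
\begin{proof}
The two components of $D$ are flat, so they are holomorphic curves in the four-dimensional total space. Near the boundary and the punctures, $\sigma$ is close to the equators and misses $D$. The first claim is therefore positivity of intersections \cite[Appendix E]{McDuffSalamon}.

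Let $Z$ be the vertical vector field generating the rotations of $\xi$. It trivializes the vertical tangent bundle away from $D$, and it is tangent to the equators. Relative to $Z$, the Maslov degrees of the two generators over an edge are those for a circle and a small Hamiltonian push-off in an annulus, namely $0$ and $1$. So if $\sigma$ misses $D$, then \eqref{eq:dimension} is the usual dimension formula for graded Lagrangians \cite[Sections 11, 12]{SeidelBook}. In general one adds twice the algebraic number of zeros of $Z$ along $\sigma$. This number is $\sigma\cdot D$, because $Z$ has index $+1$ at each pole.
\end{proof}

If all the inputs are $\bar e$, then \eqref{eq:dimension} is at least $d-2+2\,\sigma\cdot D$. This gives:

\begin{corollary}\label{cor:vanishing}
For polar data, $\mu^3(\bar e,\bar e,\bar e)=0$ and $\mu^4(\bar e,\bar e,\bar e,\bar e)=0$. Every section contributing to $\mu^2(\bar e,\bar e)$ misses $D$.
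\end{corollary}

\section{Construction of polar data}\label{sec:construction}
In Part I the data are chosen inductively, and we impose Definition \ref{def:polar} in the course of this induction. Over an edge of $T$, take the Hamiltonian of a small rotation about a horizontal axis and cut it off near the poles. The resulting holomorphic strips are automatically regular, since the target is a surface \cite[Section 13]{SeidelBook}.

Now take standard objects over a $d$-simplex of $T$, with $d\ge2$. The connections $\mathcal A_r$ are prescribed over the strip ends and, by gluing, for $r$ near the boundary of $\overline{\mathcal R}_d$. The prescribed parts come from standard objects over proper faces, so they preserve $D$ by induction. Preserving $D$ and preserving the boundary equators are affine conditions on a connection, and the pull-back of an $SO(2)$-connection on $Q$ satisfies both. So a partition of unity extends the prescribed parts to a family $\{\mathcal A_r\}$ satisfying both.

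To achieve regularity, perturb $\mathcal A_r$ by Hamiltonian-valued one-forms that vanish near $D$. The usual transversality argument \cite[Section 9k]{SeidelBook} needs arbitrary perturbations only along a non-empty open part of each section. It therefore applies unchanged, since by Lemma \ref{lemma:dimension} a holomorphic section meets $D$ in a finite set. All remaining choices in $\mathcal D$ are made as in Part I, with no constraint.

\section{The products $\mu^2$, $\mu^3$ and the Euler class}
Fix polar data and a standard section $f$ over $T$, and set $e_{ij}=f_{ij}$. Since $\mu^1=0$, equation \eqref{eq:nerve} on a triangle says that
\begin{equation}\label{eq:ee}
\mu^2(e_{01},e_{12})=e_{02}.
\end{equation}
We drop the subscripts of morphisms when their position in a formula determines them.

\subsection{Weighted counts}
For each vertex $v$ choose a point $*_v\in S(\xi_v)$ that is not an endpoint of any of the generators $\bar e,\bar p$ over the edges of $T$. Orient the boundaries of all disks and strips in the same sense, so that the arcs are met in the order $0,1,\dots,d$. For a section $\sigma$, the $i$th boundary arc traces a path in $L_i$. Let $w_i(\sigma)\in\mathbb Z$ be the intersection number of this path with $*_i$.

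Attach an arbitrary rational number $t_v$ to each vertex. Define $\nu^d$ by the same signed count as $\mu^d$, with each section $\sigma$ weighted by $\sum_it_iw_i(\sigma)$. In other words, if $\epsilon^2=0$, then $\mu+\epsilon\nu$ is obtained by giving $L_v$ a local system with holonomy $1+\epsilon t_v$.

\begin{lemma}\label{lemma:weighted}
On a $d$-simplex of $T$ with $d\ge2$, the operations $\mu+\epsilon\nu$ satisfy \eqref{eq:Ainfty} modulo $\epsilon^2$, for all $x_i\in\hom(L_{i-1},L_i)$.
\end{lemma}
\begin{proof}
The terms of \eqref{eq:Ainfty} count the broken curves at the ends of the one-dimensional moduli spaces, and the two ends of each interval cancel. (No disk or sphere bubbles occur, as removing one would leave a regular moduli space of negative dimension.) The integers $w_i$ are constant along each interval and additive under breaking. So the two ends have the same weight, and they still cancel.
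\end{proof}

\subsection{The four lunes}

\begin{lemma}\label{lemma:lunes}
For each edge $ij$ there are a non-zero odd element $p_{ij}\in\hom(L_i,L_j)$ and a sign $a_{ij}=\pm1$, depending only on the restriction of $f$ to the edge, such that for all $t$
\begin{equation*}
\nu^1(e_{ij})=(t_j-t_i)\,p_{ij},\qquad \nu^1(p_{ij})=a_{ij}(t_i+t_j)\,e_{ij}.
\end{equation*}
\end{lemma}
\begin{proof}
Parallel transport along the edge turns our strips into ordinary holomorphic strips in $S^2$, with boundary on two nearby great circles. The rigid ones are the four lunes, each occurring once by the Riemann mapping theorem. The two narrow lunes miss the poles, so by \eqref{eq:dimension} they go from $\bar e$ to $\bar p$. The two wide lunes contain one pole each, and go from $\bar p$ to $\bar e$. Since $\mu^1=0$, the two lunes of each pair are counted with opposite signs.

The two lunes of a pair run along complementary halves of each great circle. So their numbers $w_i$ differ by $\pm1$, and so do their numbers $w_j$. The sum of these two differences is the difference of the winding numbers of the two boundaries around the polar axis. This is $0$ for the narrow pair and $\pm2$ for the wide pair. Hence
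$$\nu^1(\bar e)=\pm(t_j-t_i)\,\bar p,\qquad\nu^1(\bar p)=\pm(t_i+t_j)\,\bar e.$$
By Lemma \ref{lemma:standard}, $e_{ij}=\kappa\bar e$ with $\kappa\ne0$. Take $p_{ij}=\pm\kappa\bar p$, with the sign from the first formula.
\end{proof}

\subsection{Computing $\mu^2$}

\begin{lemma}\label{lemma:mu2}
All the signs $a_{ij}$ have a common value $a$, and on every triangle
$$\mu^2(e,p)=p,\qquad\mu^2(p,e)=-p,\qquad\mu^2(p,p)=a\,e.$$
\end{lemma}
\begin{proof}
As $\mu^1=0$, the coefficient of $\epsilon$ in Lemma \ref{lemma:weighted} for $d=2$ is
$$\nu^1\mu^2(x,y)+\mu^2(\nu^1x,y)-(-1)^{|x|}\mu^2(x,\nu^1y)=0.$$
For $(x,y)=(e,e)$, by \eqref{eq:ee} and Lemma \ref{lemma:lunes}, this reads
$$(t_2-t_0)\,p+(t_1-t_0)\,\mu^2(p,e)-(t_2-t_1)\,\mu^2(e,p)=0.$$
The coefficients of $t_2$ and $t_0$ give the first two products. For $(e,p)$ and $(p,e)$ we then get
\begin{align*}
a_{02}(t_0+t_2)\,e+(t_1-t_0)\,\mu^2(p,p)-a_{12}(t_1+t_2)\,e&=0,\\
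-a_{02}(t_0+t_2)\,e+a_{01}(t_0+t_1)\,e+(t_2-t_1)\,\mu^2(p,p)&=0.
\end{align*}
So $\mu^2(p,p)=a_{02}\,e$ and $a_{01}=a_{02}=a_{12}$. Finally, any two edges of $T$ are joined by a chain of triangles, with consecutive triangles sharing an edge.
\end{proof}

\subsection{Computing $\mu^3$}
On each triangle write
$$\nu^2(e_{01},e_{12})=W_{012}\,e_{02},$$
so that $W_{012}$ is a linear function of $(t_0,t_1,t_2)$. Its values at $(1,1,1)$, $(0,1,1)$ and $(0,0,1)$ define three $2$-cochains on $T$, which we call $\ell$, $\ell'$ and $\ell''$ respectively. Only the first has to be identified.

\begin{lemma}\label{lemma:euler}
The cochain $\ell$ is a cocycle representing $-\chi$.
\end{lemma}
\begin{proof}
Define a section $\tau$ of $S(\xi)$ over the $1$-skeleton of $T$, up to homotopy, as follows. At a vertex $v$, take a point of $L_v-\{*_v\}$. Over an edge $ij$ take $\bar e$, and join its endpoints to the chosen points by paths in $L_i-\{*_i\}$ and $L_j-\{*_j\}$. Let $\lambda_{012}$ be the winding number of $\tau$ along the boundary of the triangle $012$, measured in an $SO(2)$-trivialization over the triangle. Then $\lambda$ is the obstruction cocycle of $\tau$, which represents $\chi$.

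Let $\sigma$ contribute to $\mu^2(e_{01},e_{12})$. Its three boundary arcs and three asymptotic limits form a loop in $S(\xi)$. This loop differs from the one traced by $\tau$ by $w_i(\sigma)$ turns around $L_i$, for $i=0,1,2$. So its winding number is
$$\lambda_{012}+w_0(\sigma)+w_1(\sigma)+w_2(\sigma).$$
By Corollary \ref{cor:vanishing}, $\sigma$ contracts the loop inside the part of $Q-D$ lying over the triangle, so this number is zero. Thus for $t=(1,1,1)$ every such $\sigma$ has the same weight $-\lambda_{012}$. By \eqref{eq:ee}, $\ell=-\lambda$.
\end{proof}

Define $3$-cochains $\alpha,\beta,\gamma$ on $T$ by
$$\mu^3(p,e,e)=\alpha_{0123}\,e,\qquad\mu^3(e,p,e)=\beta_{0123}\,e,\qquad\mu^3(e,e,p)=\gamma_{0123}\,e.$$

\begin{lemma}\label{lemma:mu3}
On every $3$-simplex,
\begin{align*}
\alpha_{0123}&=\ell_{123}-\ell'_{023}+\ell'_{013}-\ell'_{012},\\
\beta_{0123}&=-\ell'_{123}+\ell'_{023}-\ell''_{013}+\ell''_{012},\\
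\gamma_{0123}&=\ell''_{123}-\ell''_{023}+\ell''_{013}.
\end{align*}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma:weighted} to the inputs $(e,e,e)$. Since $\mu^1=0$ and $\mu^3(e,e,e)=0$, the coefficient of $\epsilon$ gives
$$(t_1-t_0)\,\alpha_{0123}-(t_2-t_1)\,\beta_{0123}+(t_3-t_2)\,\gamma_{0123}=W_{123}-W_{023}+W_{013}-W_{012}.$$
Now set $t=(0,1,1,1)$, $(0,0,1,1)$ and $(0,0,0,1)$ in turn.
\end{proof}

\section{Completing the proof of Lemma \ref{lemma:main}}
Polar data were constructed in Section \ref{sec:construction}. Set $q_{ij}=a_{ij}p_{ij}$, and define a $3$-cochain $b$ alongside $c$, so that
$$f_{012}=a\,c_{012}\,p_{02},\qquad f_{0123}=a\,b_{0123}\,e_{03}.$$
We substitute these into \eqref{eq:nerve}, using \eqref{eq:ee}, Corollary \ref{cor:vanishing} and Lemma \ref{lemma:mu2}, and divide by $a$. On a $3$-simplex we get
$$c_{123}-c_{012}=c_{023}-c_{013},$$
so $c$ is a cocycle. On a $4$-simplex, since $a^2=1$, we get
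\begin{equation}\label{eq:four}
(\delta b)_{01234}+c_{012}\,c_{234}+c_{012}\,\alpha_{0234}+c_{123}\,\beta_{0134}+c_{234}\,\gamma_{0124}=0.
\end{equation}
Define $3$-cochains $g'_{0123}=c_{012}\,\ell'_{023}$ and $g''_{0123}=c_{123}\,\ell''_{013}$. As $c$ is a cocycle,
\begin{align*}
(\delta g')_{01234}&=c_{012}\,(\ell'_{034}-\ell'_{024}+\ell'_{023})+c_{123}\,(\ell'_{134}-\ell'_{034}),\\
(\delta g'')_{01234}&=c_{123}\,(\ell''_{013}-\ell''_{014})+c_{234}\,(\ell''_{124}-\ell''_{024}+\ell''_{014}).
\end{align*}
So by Lemma \ref{lemma:mu3}, the last three terms of \eqref{eq:four} add up to
$$c_{012}\,\ell_{234}-(\delta g')_{01234}+(\delta g'')_{01234}.$$
Hence \eqref{eq:four} is the identity
$$c\cup c+c\cup\ell=\delta(g'-g''-b).$$
By Lemma \ref{lemma:euler}, $[\ell]=-\chi$, and therefore $[c]^2=[c]\,\chi$. \qed

\end{document}
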